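\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\ind{{\mathbf 1}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\bw{{\mathbf w}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof of the cavity formulas for\\ locally constrained spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salez proved that the cavity method gives the correct energy, free entropy and maximum size for spanning subgraphs of locally tree-like graphs with cavity-monotone vertex weights. We give a short, self-contained proof under the same hypotheses. It rests on one inequality, valid on every finite graph, which compares the true energy with the output of finitely many cavity iterations. The three limits are obtained without solving the cavity equation, and the uniqueness of its solution follows from the same computation. We also derive the formula for the $b$-matching number of graphs with a Galton--Watson limit from a duality identity at finite activity.
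\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph, and let $E_i$ be the set of edges at the vertex $i$. Suppose that each vertex carries a \emph{local measure} $\mu_i$, that is, a non-negative function on the subsets of $E_i$. For $F\subseteq E$ and an \emph{activity} $t>0$, put
\[
\mu(F)=\prod_{i\in V}\mu_i(F\cap E_i),\qquad
Z(G;t)=\sum_{F\subseteq E}\mu(F)t^{|F|},\qquad
\PP^t_G(\cF=F)=\frac{\mu(F)t^{|F|}}{Z(G;t)}.
\]
We study the \emph{free entropy} $\log Z(G;t)$, together with the \emph{energy} and the \emph{maximum size}
\[
U(G;t)=\EE^t_G|\cF|=t\frac{d}{dt}\log Z(G;t),\qquad
M(G)=\max\{|F|:\mu(F)>0\}.
\]

On a large graph with few short cycles, the cavity method predicts these quantities from a fixed point equation for messages on the oriented edges. Salez \cite{salez} proved that, for \emph{cavity-monotone} local measures, the equation has a unique solution and the predictions are asymptotically correct (Theorems \ref{th:unique} and \ref{th:main} below). He first solves the equation on the infinite limiting tree, and then returns to the finite graphs. The return uses the exact solution on finite trees, a Markov decomposition into boundary-conditioned networks, and two uniform energy estimates, one of which invokes Wagner's theorem on the support of Rayleigh measures. The later treatments known to us \cite{lelarge,llm} also go through the fixed point on the infinite tree.

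We keep two of Salez's ideas, the monotone iteration and the reversal of edges, but apply the second \emph{on the finite graph, after finitely many iterations}. Even iterates bound the energy from below and odd iterates bound it from above. If each term of the lower bound is moved to the other end of its edge, the two bounds differ only by an increment of a bounded monotone sequence. This gives the inequality of Theorem \ref{th:finite}, with an explicit error term. The energy then converges with no appeal to a fixed point or to unimodularity, and the other two limits need only trivial bounds on the coefficients of $Z$. Uniqueness serves only to write the limit in its usual form.

The basic example is $\mu_i(F)=\ind_{|F|\le b}$ with $b\ge1$, which counts \emph{$b$-matchings}; we then write $Z_b$ and $M_b$. The asymptotics of $M_1$ were found by Karp and Sipser \cite{ks} for Erd\H{o}s--R\'enyi graphs, and by Bordenave, Lelarge and Salez \cite{bls} for locally convergent sequences. The following result covers every $b$.

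\begin{theorem}[$b$-matchings; {\cite[Theorem 1]{salez}}]\label{th:b}
Let $(G_n)$ be finite graphs with $|E_n|=O(|V_n|)$, whose random weak limit $\cL$ is carried by trees. Then $|V_n|^{-1}\log Z_b(G_n;t)$ and $|V_n|^{-1}M_b(G_n)$ converge to limits determined by $\cL$. If $\cL$ is a unimodular Galton--Watson tree with degree generating function $\phi$ and mean degree $c\in(0,\infty)$, the second limit is $\min_{[0,1]}H$, where
\begin{gather*}
H(s)=b-\frac b2\,g(s)-\frac b2\,g(f(s))+\frac c2\,f(s)f(f(s)),\\
f(s)=\frac1c\sum_{k=0}^{b-1}\frac{s^k\phi^{(k+1)}(1-s)}{k!},\qquad
g(s)=\sum_{k=0}^{b}\frac{s^k\phi^{(k)}(1-s)}{k!}.
\end{gather*}
Every minimizer satisfies $s=f(f(s))$, except in the trivial case where no degree exceeds $b$ and $H\equiv c/2$.
\end{theorem}

In \cite{salez}, this formula comes from a cavity equation at infinite activity and a classification of the solutions of the associated distributional equation. Lelarge \cite{lelarge} replaced the classification by an analysis of $\{0,1\}$-valued messages, and later interpreted these as fractional vertex covers when $b=1$ and the graph is finite \cite{annealing}. We use his binary messages and his way of writing $H$. His argument still extends the cavity operators to infinite messages. We avoid this, and get both bounds on the limit from one identity at finite activity. The classification itself \cite[Theorems 5 and 6]{salez} is neither used nor reproved.

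Section \ref{sec:prelim} collects the facts about local measures, and Section \ref{sec:finite} proves the finite inequality. Section \ref{sec:volume} deduces the main theorem. Section \ref{sec:activity} proves Theorem \ref{th:b}.

\section{Preliminaries}\label{sec:prelim}

In this section $\mu$ is a non-negative function on the subsets of a finite set $E$, with $\mu(\emptyset)>0$. Its \emph{rank} is $\max\{|F|:\mu(F)>0\}$. For $\bw\in[0,\infty)^E$, let $\PP^\bw(\cF=F)$ be proportional to $\mu(F)\prod_{e\in F}w_e$. Given $e\in E$, write the normalizing constant as $Z^{\setminus e}(\bw)+w_eZ^{/e}(\bw)$, where neither polynomial involves $w_e$. The \emph{cavity ratio} $\Gamma^e_\mu=Z^{/e}/Z^{\setminus e}$ is continuous on $[0,\infty)^E$, and
\begin{equation}\label{eq:local}
\PP^\bw(e\in\cF)=\frac{w_e\Gamma_\mu^e(\bw)}{1+w_e\Gamma_\mu^e(\bw)},\qquad
U_\mu(\bw):=\sum_{e\in E}\PP^\bw(e\in\cF)\le\rank(\mu).
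\end{equation}

\begin{definition}[Cavity-monotone measures \cite{salez}]
The measure $\mu$ is \emph{cavity-monotone} if $\mu(\emptyset)>0$ and, for all $\bw>0$ and $e\in E$,
\[
\Cov^\bw(\ind_{e\in\cF},\ind_{e'\in\cF})\le0\quad(e'\ne e),\qquad\qquad
\Cov^\bw(\ind_{e\in\cF},|\cF|)>0.
\]
\end{definition}

The next two lemmas are in \cite{salez}; we include proofs. The second is needed only for Theorem \ref{th:b}.

\begin{lemma}[Monotonicity]\label{lm:mono}
If $\mu$ is cavity-monotone, then on $[0,\infty)^E$:
\begin{enumerate}
\item[(a)] $\Gamma^e_\mu$ is positive and non-increasing in each variable;
\item[(b)] $U_\mu$ is non-decreasing in each variable, and strictly increasing on $(0,\infty)^E$;
\item[(c)] $\lambda\,\Gamma^e_\mu(\lambda\bw)$ is non-decreasing in $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bw>0$ we have $w_{e'}\,\partial_{w_{e'}}\EE^\bw[h]=\Cov^\bw(h,\ind_{e'\in\cF})$. In view of \eqref{eq:local}, the choice $h=\ind_{e\in\cF}$ gives the monotonicity in (a) and, after summing over all $e'$, that in (c). The choice $h=|\cF|$ gives (b). The weak inequalities extend to $\bw\ge0$ by continuity. Finally, a positive covariance forces $\PP^\bw(e\in\cF)>0$. So $\Gamma^e_\mu$ is positive for $\bw>0$, and hence everywhere by monotonicity.
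\end{proof}

\begin{lemma}[The degree constraint]\label{lm:b}
For $b\ge1$, the measure $\mu(F)=\ind_{|F|\le b}$ is cavity-monotone.
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the elementary symmetric polynomials of some positive numbers $w_l$, and let $S_k=\sum_{j\le k}\sigma_j$; both vanish for $k<0$. These are the coefficients of $\prod_l(1+w_lz)$ and of $(1-z)^{-1}\prod_l(1+w_lz)$. Both sequences are log-concave, since convolution preserves log-concavity for sequences without internal zeros.

In the variables other than $w_e,w_{e'}$, the first condition reads $S_bS_{b-2}\le S_{b-1}^2$, so it holds. In the variables other than $w_e$, we have $\PP^\bw(e\in\cF\mid|\cF|=k)=w_e\sigma_{k-1}/(w_e\sigma_{k-1}+\sigma_k)$. This function of $k$ is non-decreasing, zero at $0$ and positive at $1$, so its covariance with $|\cF|$ is positive.
\end{proof}

\section{The cavity iteration on finite networks}\label{sec:finite}

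A \emph{network} is a locally finite graph with a local measure at each vertex. From now on all local measures are cavity-monotone, and $r(i)=\rank(\mu_i)$. A \emph{configuration} $\by$ assigns a number $y_{i\to j}\in[0,\infty)$ to each oriented edge. Write $\partial i$ for the set of neighbours of $i$, fix $t>0$, and set
\[
(T\by)_{i\to j}=t\,\Gamma^{ij}_{\mu_i}(y_{l\to i}:l\in\partial i\setminus j),\qquad
U_i(\by)=U_{\mu_i}(y_{j\to i}:j\in\partial i).
\]
The \emph{cavity equation} is $\bx=T\bx$. With $\psi(z)=z/(t+z)$, formula \eqref{eq:local} becomes
\begin{equation}\label{eq:U}
U_i(\by)=\sum_{j\in\partial i}\psi\big(y_{j\to i}\,(T\by)_{i\to j}\big)\le r(i).
\end{equation}

Let $\bx^k=T^k\mathbf 0$ and $d_k(i)=U_i(\bx^k)$. By Lemma \ref{lm:mono}(a), $T$ reverses the coordinatewise order. Thus $\bx^0\le T\by\le\bx^1$ for every $\by$, and by induction
\begin{equation}\label{eq:between}
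T^{k+1}\by\ \text{ lies between }\ \bx^k\ \text{ and }\ \bx^{k+1}.
\end{equation}
Taking $\by=\bx^1$ gives $\bx^0\le\bx^2\le\cdots\le\bx^3\le\bx^1$. Hence $\bx^{2k}\uparrow\bx^-$ and $\bx^{2k+1}\downarrow\bx^+$, where $0<\bx^-\le\bx^+$.

The error term in our inequality is
\begin{equation}\label{eq:eps}
\eps_k(i)=\sum_{j\in\partial i}\Big[\psi\big(x^{2k+1}_{j\to i}\,x^{2k+2}_{i\to j}\big)-\psi\big(x^{2k+1}_{j\to i}\,x^{2k}_{i\to j}\big)\Big].
\end{equation}
It compares two consecutive \emph{even} iterates, which have the same limit. So on every network, finite or not, and whether or not $\bx^-=\bx^+$,
\begin{equation}\label{eq:small}
0\le\eps_k(i)\le d_{2k+1}(i)\le r(i),\qquad \eps_k(i)\xrightarrow[k\to\infty]{}0.
\end{equation}
Let $\chi_k(i)$ be $1$ if the subgraph induced by the ball of radius $2k+2$ around $i$ has a cycle, and $0$ otherwise.

\begin{theorem}[The finite inequality]\label{th:finite}
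On a finite cavity-monotone network, for all $t>0$ and $k\ge0$,
\[
\Big|\,2U(G;t)-\sum_{i\in V}d_{2k}(i)\Big|\le\sum_{i\in V}\big(\eps_k(i)+\chi_k(i)\,r(i)\big).
\]
\end{theorem}

\begin{proof}
\emph{Reversing the edges.} Put $a_k(i,j)=\psi(x^{2k}_{j\to i}\,x^{2k+1}_{i\to j})$. By \eqref{eq:U} and \eqref{eq:eps}, on any network,
\begin{equation}\label{eq:flip}
\sum_{j\in\partial i}a_k(i,j)=d_{2k}(i),\qquad
\sum_{j\in\partial i}a_k(j,i)=d_{2k+1}(i)-\eps_k(i).
\end{equation}
The two left-hand sides have the same sum over $i\in V$, so
\begin{equation}\label{eq:gap}
\sum_{i\in V}\big(d_{2k+1}(i)-d_{2k}(i)\big)=\sum_{i\in V}\eps_k(i).
\end{equation}
Each term on the left is non-negative. Moreover $2U(G;t)=\sum_i\EE^t_G|\cF\cap E_i|$, and both $\EE^t_G|\cF\cap E_i|$ and $d_{2k}(i)$ lie in $[0,r(i)]$. It therefore suffices to show that
\begin{equation}\label{eq:sandwich}
d_{2k}(\circ)\le\EE^t_G|\cF\cap E_\circ|\le d_{2k+1}(\circ)\qquad\text{whenever }\chi_k(\circ)=0.
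\end{equation}

\emph{Summing out a ball.} The bound \eqref{eq:sandwich} also appears in \cite{salez}; we check it directly by the usual elimination of leaves. Let $|i|$ be the distance from $\circ$ to $i$, let $L=2k+2$, and let $E^\ell$ be the edge set of the ball of radius $\ell$. For $1\le\ell\le L$ and a configuration $\by$, let $Q^\by_\ell$ be the law on subsets $F\subseteq E^\ell$ proportional to
\[
t^{|F\cap E^{\ell-1}|}\prod_{|i|<\ell}\mu_i(F\cap E_i)\prod_{ij\in F,\ |i|=\ell}y_{i\to j}.
\]
For $\ell\ge2$, sum over the edges of $E^\ell\setminus E^{\ell-1}$. A vertex $i$ at depth $\ell-1$, with parent $j$, then contributes $tZ^{/ij}$ if $ij\in F$ and $Z^{\setminus ij}$ otherwise. Here the polynomials are those of $\mu_i$, evaluated at the messages from the children of $i$, so the ratio of the two contributions is $(T\by)_{i\to j}$. Thus the marginal of $Q_\ell^\by$ on $E^{\ell-1}$ is $Q^{T\by}_{\ell-1}$. Iterating, the mean degree of $\circ$ under $Q^\by_L$ is $U_\circ(T^{2k+1}\by)$. By \eqref{eq:between} and Lemma \ref{lm:mono}(b), it lies in $[d_{2k}(\circ),d_{2k+1}(\circ)]$ for every $\by$.

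Now condition $\PP^t_G$ on $\cF\setminus E^L=F'$. A vertex $i$ at depth $L$, with parent $j$, contributes $\beta_i=t\mu_i((F'\cap E_i)\cup\{ij\})$ if $ij\in\cF$ and $\alpha_i=\mu_i(F'\cap E_i)$ otherwise. If no $\alpha_i$ vanishes, the conditional law is $Q_L^\by$ with $y_{i\to j}=\beta_i/\alpha_i$. In general it is a limit of such laws: replace each $\alpha_i$ by $\alpha_i+\eta$ and let $\eta\downarrow0$. Averaging over $F'$ gives \eqref{eq:sandwich}.
\end{proof}

\begin{remark}[A rate]
Since $\psi$ is $t^{-1}$-Lipschitz, \eqref{eq:eps} telescopes to give $\sum_k\eps_k(i)\le t^{-1}\sum_{j}x^1_{j\to i}x^1_{i\to j}$. The left-hand side of \eqref{eq:gap} is non-increasing in $k$, so
\[
\sum_{i\in V}\eps_k(i)\le\frac{2t}{k+1}\sum_{e\in E}\frac{\mu(\{e\})}{\mu(\emptyset)}.
\]
For $b$-matchings in a graph of girth greater than $4k+5$, the estimate $\frac12\sum_id_{2k}(i)$ is therefore within $t|E|/(k+1)$ of the energy, whatever $b$ and the degrees are.
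\end{remark}

\section{The limit of large volume}\label{sec:volume}

\subsection{Local limits}

Connected rooted networks are considered up to isomorphism, with the local topology \cite{bs,al}. Thus $(G_n,\circ_n)\to(G,\circ)$ if, for each radius and all large $n$, the balls around the roots can be identified so that the local measures at interior vertices have the same supports and differ by $o(1)$. For a finite network $G_n$, let $\cL_n$ be the law of the component of a uniformly chosen root. If $\cL_n\to\cL$ weakly, then $\cL$ is the \emph{random weak limit} of $(G_n)$. We write $\cL[\cdot]$ for expectation.

To state the uniqueness theorem in full, call $\cL$ \emph{unimodular} if
\begin{equation}\label{eq:mtp}
\cL\Big[\sum_{j\in\partial\circ}h(G,\circ,j)\Big]=\cL\Big[\sum_{j\in\partial\circ}h(G,j,\circ)\Big]
\end{equation}
for every Borel $h\ge0$. Random weak limits are unimodular \cite{bs,al}. Indeed, \eqref{eq:mtp} is trivial for $\cL_n$. It passes to the limit when $h$ is bounded, continuous, and zero as soon as one of the two degrees exceeds some constant, and such functions determine the measures on both sides.

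\subsection{Main result}

\begin{theorem}[Uniqueness; {\cite[Theorems 2 and 3]{salez}}]\label{th:unique}
Let $\cL$ be a unimodular law on cavity-monotone networks with $\cL[r(\circ)]<\infty$, and let $t>0$. Almost surely, the cavity equation has a unique solution $\bx(t)$, and $T^k\by\to\bx(t)$ for every configuration $\by$. In particular, this holds on every finite cavity-monotone network.
\end{theorem}

\begin{proof}
By \eqref{eq:flip} and \eqref{eq:mtp}, $\cL[d_{2k+1}(\circ)-d_{2k}(\circ)]=\cL[\eps_k(\circ)]$. By \eqref{eq:small} and dominated convergence, $\cL[U_\circ(\bx^+)-U_\circ(\bx^-)]=0$. Call a vertex \emph{bad} if $\bx^-$ and $\bx^+$ differ on an edge pointing to it. By Lemma \ref{lm:mono}(b), the root is almost surely not bad.

If the root almost surely lacks a property, then so do all its neighbours: apply \eqref{eq:mtp} to the indicator that $j$ has the property (compare \cite[Lemma 2.3]{al}). By induction on the distance, there is almost surely no bad vertex. So $\bx^-=\bx^+$. This configuration is fixed by $T$ by continuity, and attracts every $\by$ by \eqref{eq:between}.
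\end{proof}

\begin{theorem}[Correctness of the cavity method; {\cite[Theorem 4]{salez}}]\label{th:main}
Let $(G_n)$ be finite cavity-monotone networks whose random weak limit $\cL$ is carried by cavity-monotone trees. Suppose that $r(\circ)$ is uniformly integrable under $(\cL_n)$. Then, for every $t>0$,
\begin{equation}\label{eq:energy}
\frac{U(G_n;t)}{|V_n|}\longrightarrow u(\cL;t):=\frac12\,\cL\Big[\sum_{i\in\partial\circ}\frac{x_{i\to\circ}(t)\,x_{\circ\to i}(t)}{t+x_{i\to\circ}(t)\,x_{\circ\to i}(t)}\Big].
\end{equation}
Suppose in addition that $|E_n|=O(|V_n|)$ and that the non-zero values of all local measures lie in one compact set $K\subset(0,\infty)$. Then
\begin{align}
\frac{\log Z(G_n;t)}{|V_n|}&\longrightarrow\cL[\log\mu_\circ(\emptyset)]+\int_0^t\frac{u(\cL;s)}{s}\,ds,\label{eq:entropy}\\
\frac{M(G_n)}{|V_n|}&\longrightarrow m(\cL):=\lim_{t\to\infty}\uparrow u(\cL;t).\label{eq:max}
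\end{align}
\end{theorem}

\begin{remark}[Dependence on the activity]\label{re:activity}
As observed in \cite{salez}, $\bx^k(s)\le\bx^k(t)\le\frac ts\bx^k(s)$ for $0<s\le t$. Indeed, write $T=t\Gamma$. If the claim holds for $k$, then Lemma \ref{lm:mono}(c) and (a) give
\[
s\Gamma(\bx^k(s))\le t\Gamma\big(\tfrac ts\bx^k(s)\big)\le t\Gamma(\bx^k(t))\le t\Gamma(\bx^k(s)),
\]
which is the claim for $k+1$. Hence $\bx^\pm(t)$ are continuous in $t$, and one null set serves for all $t$ in Theorem \ref{th:unique}. Also, $\bx(t)$ is non-decreasing and $\bx(t)/t$ is non-increasing.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}

\paragraph{The energy.}
The functions $r(\circ)$, $d_{2k}(\circ)$, $\eps_k(\circ)$ and $\chi_k(\circ)r(\circ)$ depend continuously on a ball of fixed radius and are dominated by $r(\circ)$. By uniform integrability, their means under $\cL_n$ converge to their means under $\cL$, which are finite. Since $\chi_k=0$ on trees, Theorem \ref{th:finite} gives
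\[
\limsup_{n\to\infty}\Big|\frac{2U(G_n;t)}{|V_n|}-\cL[d_{2k}(\circ)]\Big|\le\cL[\eps_k(\circ)].
\]
Let $k\to\infty$. By \eqref{eq:small} and dominated convergence, $U(G_n;t)/|V_n|\to\frac12\cL[U_\circ(\bx^-)]$. This limit is $u(\cL;t)$, by \eqref{eq:U} and because $\bx^-=\bx(t)$. It is non-decreasing in $t$, since $t\,\partial_tU(G_n;t)$ is the variance of $|\cF|$.

\paragraph{The free entropy.}
Let $\Phi_n(t)=|V_n|^{-1}\log Z(G_n;t)$ and $\kappa=\max K/\min K$, and choose $C$ with $|E_n|\le C|V_n|$. The function $\log\mu_\circ(\emptyset)$ is bounded and continuous, so $\Phi_n(0)\to\cL[\log\mu_\circ(\emptyset)]$. A set $F$ touches at most $2|F|$ vertices, so $\mu(F)\le\kappa^{2|F|}\mu(\emptyset)$. For $0<\eta<t$, this gives $Z(G_n;\eta)\le\mu(\emptyset)(1+\kappa^2\eta)^{|E_n|}$. Therefore
\[
0\le\Phi_n(\eta)-\Phi_n(0)\le C\kappa^2\eta,\qquad\text{while}\qquad
\Phi_n(t)-\Phi_n(\eta)\longrightarrow\int_\eta^t\frac{u(\cL;s)}s\,ds
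\]
by \eqref{eq:energy} and bounded convergence. Letting $\eta\downarrow0$ proves \eqref{eq:entropy}, with a finite limit $\Phi(t)$.

\paragraph{The maximum size.}
We have $U(G_n;t)\le M(G_n)$ and $Z(G_n;t)\ge(\min K)^{|V_n|}\,t^{M(G_n)}$. For $t>1$, we also have $\Phi(t)\le\Phi(1)+m(\cL)\log t$ by \eqref{eq:entropy}. Hence
\[
u(\cL;t)\le\liminf_{n\to\infty}\frac{M(G_n)}{|V_n|}\le\limsup_{n\to\infty}\frac{M(G_n)}{|V_n|}\le m(\cL)+\frac{\Phi(1)-\log\min K}{\log t}.
\]
Letting $t\to\infty$ proves \eqref{eq:max}.\qed

\section{The limit of large activity}\label{sec:activity}

By Lemma \ref{lm:b}, Theorem \ref{th:main} applies to $b$-matchings, with $r\le b$ and $K=\{1\}$. This proves the first assertion of Theorem \ref{th:b}. It remains to compute $m(\cL)$ for a unimodular Galton--Watson tree with degree law $\pi$. Its root has $N\sim\pi$ children. Each of them carries an independent copy of the Galton--Watson tree $\cT$ with offspring variable $\widehat N$, where $\PP(\widehat N=n)=(n+1)\pi_{n+1}/c$.

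The functions of Theorem \ref{th:b} are $f(s)=\PP(\Bin(\widehat N,s)<b)$ and $g(s)=\PP(\Bin(N,s)\le b)$; these expressions also define them at $s=0$. Since $\EE[b\wedge\Bin(N,q)]=b(1-g(q))+cqf(q)$, we have
\begin{equation}\label{eq:H}
2H(s)=b\,\PP\big(\Bin(N,s)>b\big)+\EE\big[b\wedge\Bin(N,f(s))\big].
\end{equation}

\subsection{A duality identity}

Let $X=X(t)$ be the message that the root of $\cT$ sends to its parent in $\bx(t)$. As the limit of the iterates, it is a function of $\cT$ alone. In terms of the messages from the children,
\[
X=t\Gamma(X_1,\dots,X_{\widehat N}),\qquad\Gamma=S_{b-1}/S_b,
\]
with $S_k$ as in the proof of Lemma \ref{lm:b}. A \emph{mark} is a $\{0,1\}$-valued random variable coupled with $\cT$. Call two marks $I,J$ \emph{conjugate} if, for every $t$,
\[
(X,J)\overset{d}{=}\big(t\Gamma(X_1,\dots,X_{\widehat N}),\ \ind_{I_1+\dots+I_{\widehat N}<b}\big),
\]
and the same holds with $I$ and $J$ exchanged. Here the $(X_i,I_i)$ are independent copies of $(X,I)$, independent of $\widehat N$. Only the laws of $(X,I)$ and $(X,J)$ matter. Note that $\EE J=f(\EE I)$.

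At the root of the unimodular tree, let $p_i$ be the probability \eqref{eq:local} of the $i$-th edge in the field $(X_1,\dots,X_N)$. Write $p(D)=\sum_{i\in D}p_i$, so that $p(D)\le b\wedge|D|$ and $2u(\cL;t)=\EE\sum_ip_i$. Mark the $N$ subtrees independently, and put $A=\{i\le N:I_i=1\}$ and $B=\{i\le N:J_i=1\}$.

\begin{lemma}[Duality]\label{lm:dual}
If $I,J$ are conjugate, then for every $t>0$,
\begin{equation}\label{eq:dual}
2u(\cL;t)=\EE\big[p(A)\ind_{|A|>b}\big]+\EE\big[p(B)+p(B^c)\ind_{|B|\ge b}\big]\le2H(\EE I).
\end{equation}
\end{lemma}

\begin{proof}
We have $p_i=\psi\big(X_i\cdot t\Gamma(X_l:l\ne i)\big)$. If $i\in A$, then $|A|>b$ means $\sum_{l\ne i}I_l\ge b$. If $i\notin B$, then $|B|<b$ means $\sum_{l\ne i}J_l<b$. Singling out the index $i$ produces a factor $c$ and leaves $\widehat N$ other indices. So, with $(X',J')$ a copy of $(X,J)$ independent of $(X,I)$, conjugacy gives
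\[
\EE\big[p(A)\ind_{|A|>b}\big]=c\,\EE\big[\psi(XX')\,I\,(1-J')\big]=\EE\big[p(B^c)\ind_{|B|<b}\big].
\]
This proves the equality in \eqref{eq:dual}. The two integrands there are at most $b\ind_{|A|>b}$ and $b\wedge|B|$ respectively, so the inequality follows from \eqref{eq:H}.
\end{proof}

\subsection{The explicit formula for $b$-matchings}

\paragraph{The minimizers of $H$.}
On $(0,1)$, differentiating the sums that define $f$ and $g$ gives
\[
bg'(s)=csf'(s)=-\frac{s^b\phi^{(b+1)}(1-s)}{(b-1)!}.
\]
If $\PP(N>b)>0$, it follows that $f'<0$ and $2H'(s)=cf'(s)\big(f(f(s))-s\big)$ on $(0,1)$. If $f(f(s))>s$, then $s<1$ and $H$ decreases just to the right of $s$. If $f(f(s))<s$, then $s>0$ and $H$ increases just to the left of $s$. So every minimizer of the continuous function $H$ solves $s=f(f(s))$. If $\PP(N>b)=0$, then $f\equiv g\equiv1$ and $H\equiv c/2$, and $s=1$ is a minimizer solving this equation.

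\paragraph{The upper bound.}
Fix a minimizer $s$ with $s=f(f(s))$. By Lemma \ref{lm:dual}, the bound $m(\cL)\le\min H$ follows once we find conjugate marks with $\EE I=s$. We use the standard construction of an invariant recursive tree process \cite{ab}.

Give generation $k$ of $\cT$ independent Bernoulli labels, with mean $s$ if $k$ is even and $f(s)$ if $k$ is odd. Label the earlier generations by the rule that a vertex gets $1$ exactly when fewer than $b$ of its children do. Given the tree up to generation $k-1$, the labels of that generation are independent, and their mean is the image under $f$ of the mean in generation $k$. These laws are therefore consistent in $k$, and Kolmogorov's extension theorem yields a labelling of all of $\cT$. Let $I$ be the label of the root, and define $J$ in the same way with $s$ and $f(s)$ exchanged. In each of the two labelled trees, the subtrees of the children of the root are independent copies of the other. So $I$ and $J$ are conjugate.

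\paragraph{The lower bound.}
By Remark \ref{re:activity}, we may define marks by
\[
I=\ind\Big\{\lim_{t\to\infty}X(t)/t>0\Big\},\qquad J=\ind\Big\{\lim_{t\to\infty}X(t)=\infty\Big\}.
\]
Let $X_{(l)}$ be the $l$-th largest of $X_1,\dots,X_{\widehat N}$, with $X_{(l)}=0$ for $l>\widehat N$. The ratio of $S_k$ to $\prod_{l\le k}(1+X_{(l)})$ lies in $[1,2^{\widehat N}]$. So $X$ is within a factor $2^{\widehat N}$ of $t/(1+X_{(b)})$. Thus $I=1$ exactly when $X_{(b)}$ stays bounded, that is, when $\sum_iJ_i<b$. Likewise $J=1$ exactly when $X_{(b)}/t\to0$, that is, when $\sum_iI_i<b$. Hence $I$ and $J$ are conjugate.

We show that \eqref{eq:dual} is asymptotically tight for these marks. Let $D$ be $A$ or $B$. As $t\to\infty$, we have $X_i\to\infty$ and $X_i/X_l\to\infty$ for all $i\in D$ and $l\notin D$. Consider $F\subseteq\{1,\dots,N\}$ with $|F|\le b$ and $|F\cap D|<b\wedge|D|$. We can add an element of $D$ to $F$, removing an element of $F\setminus D$ if $|F|=b$. This multiplies the weight $\prod_{i\in F}X_i$ by a factor tending to infinity, so the probability of $F$ tends to $0$. Consequently $p(D)\to b\wedge|D|$. Dropping the term $p(B^c)\ind_{|B|\ge b}$ from the equality in \eqref{eq:dual} and using bounded convergence, we get
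\[
2m(\cL)\ge b\,\PP(|A|>b)+\EE\big[b\wedge|B|\big]=2H(\EE I)\ge2\min H.
\]
This completes the proof of Theorem \ref{th:b}.\qed

\begin{thebibliography}{9}
\bibitem{ab} D.~Aldous and A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.} 15 (2005), 1047--1110.
\bibitem{al} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.
\bibitem{bs} I.~Benjamini and O.~Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6 (2001), no.~23.
\bibitem{bls} C.~Bordenave, M.~Lelarge and J.~Salez. Matchings on infinite graphs. \emph{Probab. Theory Related Fields} 157 (2013), 183--208.
\bibitem{ks} R.~Karp and M.~Sipser. Maximum matchings in sparse random graphs. \emph{Proc. 22nd FOCS} (1981), 364--375.
\bibitem{llm} M.~Leconte, M.~Lelarge and L.~Massouli\'e. Convergence of multivariate belief propagation, with applications to cuckoo hashing and load balancing. arXiv:1207.1659.
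\bibitem{lelarge} M.~Lelarge. A new approach to the orientation of random hypergraphs. arXiv:1201.5335.
\bibitem{annealing} M.~Lelarge. Loopy annealing belief propagation for vertex cover and matching: convergence, LP relaxation, correctness and Bethe approximation. arXiv:1401.7923.
\bibitem{salez} J.~Salez. The cavity method for counting spanning subgraphs subject to local constraints. arXiv preprint, March 2011.
\end{thebibliography}
\end{document}
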